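\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\texp}{texp}
\DeclareMathOperator{\nexp}{nexp}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mfo}{\mathfrak{o}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\qform}[1]{\langle #1\rangle}
\newcommand{\pform}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Wild Pfister forms and the depth of symbols]{Wild Pfister forms, the depth of symbols, and a norm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a Henselian discretely valued field of characteristic $0$ and residue characteristic $2$. Garibaldi and Petersson showed that the ramification index and the trace exponent of an anisotropic Pfister form over $F$ are determined by the position of its symbol in Kato's filtration on Milnor $K$-theory. We give a short proof of their theorem. A single vector bounds the depth of the symbol from below, and a single scalar that the form fails to represent over an extension field bounds it from above.
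\end{abstract}
\maketitle

\section*{Introduction}

Springer's theorem \cite{Sp} describes quadratic forms over a Henselian discretely valued field by their residue forms, provided $2$ is a unit. In residue characteristic $2$ one must also measure how far the residue forms are from being nonsingular. For Witt groups this is done in, e.g., \cite{Jacob} and \cite{Ver}. For an individual Pfister form $Q$ over a field of characteristic $0$ there are two natural measures: the trace exponent of $Q$, and the depth of its symbol $\gamma$ in Kato's filtration. The study of wild Pfister forms by Garibaldi and Petersson culminates in a theorem comparing the two \cite[Th.~19.2]{GP}, restated as Theorem~\ref{t.main} below. The purpose of this paper is to prove that theorem, in full, by a direct argument.

The proof in \cite{GP}, the only one we know of, is an induction on the number of slots of $\gamma$. It rests on a case-by-case analysis of the passage from a form $P$ to $\pform{\mu}\otimes P$ \cite[\S\S8--9]{GP}. It also needs a Gathering Lemma \cite[\S16]{GP}, which rewrites symbols by means of differential forms, the injectivity of the differential symbol, and norms in Milnor $K$-theory. We use none of these results.

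Here is the idea. Let $\omega$ be Tignol's invariant of $Q$, let $\lambda$ be the valuation, and put $d=2\lambda(2)-2\omega$. The main point is that $\gamma$ has depth $d$ (Prop.~\ref{p.depth}). A vector realizing $\omega$ provides a slot of depth at least $d$, by Pfister's pure subform theorem. For the opposite inequality we adjoin a variable $T$ whose value is an \emph{irrational} number slightly below $2\omega$, and complete. Then $\{1-T\}$ annihilates every class of depth greater than $d$. It does not annihilate $\gamma$, because a parity argument shows that $Q$ does not represent $1-T$. This works uniformly for tame and wild forms, for both ramification indices, and for any number of slots. The structure of the graded pieces of the filtration enters only in the assertion about ramification indices, whose statement refers to it.

Testing a class against a generic principal unit is Kato's idea: it is how he defines the Swan conductor, which he then compares with the filtration on $K$-theory \cite[\S\S2, 4]{Kato:swan}. Lemma~\ref{l.kill} is an instance of the familiar multiplicativity of the filtration, cf.\ \cite[\S4]{BK}. A parity argument related to that of Lemma~\ref{l.miss} occurs in \cite[Lemma~8.13]{GP}, over the base field and for wild forms of ramification index $1$. What we add is the observation that, with $T$ of irrational value, Kato's test can be decided by parity for every $Q$.

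Sections~\ref{s.forms} and \ref{s.filt} contain the definitions, two elementary lemmas, and the statement of the theorem. The proof is in \S\S\ref{s.depth}--\ref{s.proof}. Section~\ref{s.lnt}, which is not needed for the proof, recovers the bound in the Local Norm Theorem of \cite{GP} from an exact formula.

\section{Pfister forms over Henselian fields}\label{s.forms}

\subsection{Conventions.}
Throughout, $F$ is a field of characteristic $0$ with a normalized Henselian discrete valuation $\lambda$. We write $\mfo$ for the valuation ring and $\mfp$ for its maximal ideal, and we assume that $\Fb=\mfo/\mfp$ has characteristic $2$. Hensel's lemma is used in the following form, valid in any Henselian valued field:
\begin{equation}\label{e.hensel}
\text{if } \lambda(A)+\lambda(C)>2\lambda(B), \text{ then } AX^2+BX+C \text{ has a root.}
\end{equation}
Indeed, $B\ne0$, so this is clear for $A=0$. Otherwise the substitution $X=BY/A$ leads to $Y^2+Y+AC/B^2$, whose reduction has simple roots.

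\subsection{Pfister forms and symbols.}
Let $E$ be any field of characteristic $\neq 2$, and put $k_q(E)=K^M_q(E)/2$. The $q$-Pfister form $Q=\pform{a_1,\dots,a_q}=\bigotimes_i\qform{1,-a_i}$ has the symbol $\gamma=\{a_1,\dots,a_q\}\in k_q(E)$. We use three classical facts.
\begin{itemize}
\item[(P1)] $Q$ is round: its nonzero values are exactly the $c\in E^\times$ with $cQ\cong Q$. In particular, they form a group \cite[X.1.8]{Lam}.
\item[(P2)] If $Q\cong\qform{1}\perp Q'$ and $Q'$ represents $-u\ne0$, then $Q\cong\pform{u,b_2,\dots,b_q}$ for some $b_i\in E^\times$ (the pure subform theorem, \cite[X.1.5]{Lam}).
\item[(P3)] Two $q$-Pfister forms are isometric if and only if their symbols are equal \cite[Th.~3.2]{EL}.
\end{itemize}
By (P3), $\{c\}\cdot\gamma$ equals $\{1\}\cdot\gamma=0$ if and only if $Q\perp -cQ\cong Q\perp -Q$. So Witt cancellation and (P1) give, for $c\in E^\times$,
\begin{equation}\label{e.rep}
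\{c\}\cdot\gamma=0\iff Q\text{ represents }c.
\end{equation}

\subsection{Valuation data.}\label{ss.data}
From now on $Q\colon V\to F$ is an anisotropic $q$-Pfister form, with polar form $\partial Q(x,y)=Q(x+y)-Q(x)-Q(y)$. Fix $1_Q\in V$ with $Q(1_Q)=1$; by Witt's theorem the choice does not matter. Put
\[
t(x):=\partial Q(1_Q,x),\qquad \lambda_Q(x):=\tfrac12\lambda(Q(x))\qquad(x\in V).
\]

\begin{lem}[cf.~\cite{Sp}]\label{l.cs}
$\lambda(\partial Q(x,y))\ge\lambda_Q(x)+\lambda_Q(y)$ for all $x,y\in V$.
\end{lem}

\begin{proof}
For linearly dependent $x,y$ this follows from $\partial Q(x,x)=2Q(x)$. Otherwise the polynomial $Q(Xx+y)=Q(x)X^2+\partial Q(x,y)X+Q(y)$ has no root in $F$, and the claim follows from \eqref{e.hensel}.
\end{proof}

Hence $\mfo_Q:=\{x\mid\lambda_Q(x)\ge0\}$ and $\mfp_Q:=\{x\mid\lambda_Q(x)>0\}$ are $\mfo$-modules, and $Q$ induces a quadratic form $\Qb$ on the $\Fb$-vector space $\mfo_Q/\mfp_Q$. One calls $Q$ \emph{tame} if $\Qb$ is nonsingular, i.e., has nondegenerate polar form. The \emph{ramification index} $e_{Q/F}$ is $1$ if $\lambda(Q(x))$ is even for all $x\neq0$, and $2$ otherwise. The \emph{trace exponent} and \emph{Tignol's invariant} (see \cite[\S8]{GP} and \cite{Tignol}) are
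\[
\texp(Q):=\min_{x\in\mfo_Q}\lambda(t(x)),\qquad
\omega(Q):=\min_{x\ne0}\big(\lambda(t(x))-\lambda_Q(x)\big).
\]
By Lemma~\ref{l.cs} and $t(1_Q)=2$, both minima exist and lie between $0$ and $\lambda(2)$. Note that $\omega(Q)\in\frac12\Z$.

\begin{lem}\label{l.omega}
$\texp(Q)=\lceil\omega(Q)\rceil$, and $Q$ is tame if and only if $\texp(Q)=0$.
\end{lem}

\begin{proof}
For $x\in\mfo_Q$ we have $\lambda(t(x))\ge\omega(Q)$. A vector $x$ realizing $\omega(Q)$ can be scaled so that $\lambda_Q(x)\in\{0,\frac12\}$, and then $\lambda(t(x))\le\omega(Q)+\frac12$. This proves the formula.

If $\Qb$ is nonsingular, then $t(y)$ is a unit for some $y\in\mfo_Q$, i.e., $\texp(Q)=0$. Conversely, suppose that such a $y$ exists, and let $x\in\mfo_Q\setminus\mfp_Q$. By (P1) and Witt's theorem, some similarity $f$ of $Q$ with multiplier $Q(x)$ sends $1_Q$ to $x$. Then $f(y)\in\mfo_Q$, and $\partial Q(x,f(y))=Q(x)t(y)$ is a unit. So $\Qb$ is nonsingular.
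\end{proof}

\section{Kato's filtration and the dictionary}\label{s.filt}

\subsection{Depth.}
Let $q\ge1$. Put $U^0k_q(F)=k_q(F)$, and for $i\ge1$ let $U^ik_q(F)$ be the subgroup generated by the products $\{u\}\cdot\alpha$ with $u\in1+\mfp^i$ and $\alpha\in k_{q-1}(F)$. By \eqref{e.hensel} these $u$ are squares when $i>2\lambda(2)$, so the subgroup is then zero. The \emph{depth} of a nonzero $\gamma\in k_q(F)$ is the largest $d$ with $\gamma\in U^dk_q(F)$. Its \emph{initial form} is its class in $\gr^dk_q(F)=U^dk_q(F)/U^{d+1}k_q(F)$.

\subsection{The ramification index of a symbol.}\label{ss.kato}
Let $d$ be even, $0\le d\le2\lambda(2)$. Each prime element $\pi$ of $\mfo$ determines the ``Kato isomorphisms''
\[
\gr^dk_q(F)\cong A^d_q\oplus A^d_{q-1}\qquad(q\ge1),
\]
where the groups $A^d_q$ are attached to $\Fb$; see \cite{Kato:cdv,BK,CT}, or the table in \cite[14.2]{GP}. We need only the description of the two summands, which is part of the definition of these isomorphisms.
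\begin{itemize}
\item[(K1)] The first summand is generated by the classes of the symbols $\{a_1,\dots,a_q\}$ with all $a_i\in\mfo^\times$ and $a_1\equiv1\bmod\mfp^d$. In particular, it is independent of $\pi$.
\item[(K2)] Multiplication by $\{\pi\}$ sends $(\xi,0)\in\gr^dk_q(F)$ to $(0,\xi)\in\gr^dk_{q+1}(F)$.
\end{itemize}
As in \cite[Def.~17.1]{GP}, put $e_\gamma=1$ if $\depth(\gamma)$ is even and the initial form of $\gamma$ lies in the first summand, and $e_\gamma=2$ otherwise.

\begin{thm}[Garibaldi--Petersson]\label{t.main}
Let $\gamma\in k_q(F)$, $q\ge1$, be a nonzero symbol, and let $Q$ be its anisotropic $q$-Pfister form. Then:
\begin{enumerate}
\item $e_\gamma=e_{Q/F}$.
\item $Q$ is tame if and only if $\depth(\gamma)=2\lambda(2)$.
\item $\texp(Q)=\lambda(2)-\lfloor\depth(\gamma)/2\rfloor$.
\end{enumerate}
\end{thm}

\section{Computing the depth}\label{s.depth}

With $\gamma$ and $Q$ as in the theorem, put
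\[
\omega:=\omega(Q),\qquad d:=2\lambda(2)-2\omega.
\]
Thus $d$ is a nonnegative integer. We show that it is the depth of $\gamma$, starting with the lower bound.

\begin{lem}\label{l.slot}
$Q$ represents some $a\in F$ with $\lambda(a)=d$ such that, if $d>0$, then $Q\cong\pform{1-a,a_2,\dots,a_q}$ for suitable $a_i\in F^\times$. In particular, $\depth(\gamma)\ge d$.
\end{lem}

\begin{proof}
Choose $x$ realizing $\omega$, and scale it so that $t(x)=2$. Then $a:=Q(x)$ has value $2\lambda(2)-2\omega=d$. The vector $x-1_Q$ is orthogonal to $1_Q$, and $Q(x-1_Q)=a-1$. If $d>0$, this is nonzero and (P2) applies. The last claim follows from (P3), and is trivial for $d=0$.
\end{proof}

\subsection{The test field.}
Fix an irrational number $\theta$ with
\[
2\omega-1<\theta<2\omega.
\]
Extend $\lambda$ to a real valuation of $F(T)$ by the Gauss formula
\[
\lambda\Big(\sum c_iT^i\Big):=\min_i\big(\lambda(c_i)+i\theta\big).
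\]
Let $L$ be the completion of $F(T)$. It is Henselian, so \eqref{e.hensel} holds in $L$.

\begin{lem}\label{l.kill}
$\{1-T\}\cdot\beta=0$ in $k_{q+1}(L)$ for every $\beta\in U^{d+1}k_q(F)$.
\end{lem}

\begin{proof}
It suffices to show that $\{1-T,1-c\}=0$ for $c\in\mfp^{d+1}$. We have $\lambda(c)+\lambda(T)>d+2\omega=2\lambda(2)$, so \eqref{e.hensel} gives $s\in L$ with $cs^2+2s+T=0$. Then
\[
(1+s)^2-(1-c)s^2=1-T.
\]
Thus $\pform{1-c}$ represents $1-T$ over $L$, and \eqref{e.rep} applies.
\end{proof}

\begin{lem}\label{l.miss}
$Q$ does not represent $1-T$ over $L$.
\end{lem}

\begin{proof}
Since $Q(1_Q+x)-(1-T)=Q(x)+t(x)+T$, it suffices to prove
\begin{equation}\label{e.far}
\lambda\big(Q(x)+t(x)+T\big)\le\theta\qquad(x\in V\otimes L).
\end{equation}
This is a closed condition on $x$, so we may assume $0\ne x\in V\otimes F(T)$. Write $x=g^{-1}\sum x_iT^i$ with $x_i\in V$ and $0\ne g\in F[T]$, and put
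\[
\rho:=\min_i\big(\lambda_Q(x_i)+i\theta\big)-\lambda(g)\ \in\ \tfrac12\Z+\Z\theta.
\]
As $\theta$ is irrational, the minimum is attained at only one index. By Lemma~\ref{l.cs}, the diagonal term of that index is the unique term of least value in
\[
g^2Q(x)=\sum_iQ(x_i)T^{2i}+\sum_{i<j}\partial Q(x_i,x_j)T^{i+j}.
\]
Hence $\lambda(Q(x))=2\rho$. This number lies in $\Z+2\Z\theta$, so it differs from $\theta=\lambda(T)$, and
\[
\lambda(Q(x)+T)=\min\{2\rho,\theta\}.
\]
On the other hand, $\lambda(t(x_i))\ge\omega+\lambda_Q(x_i)$ for all $i$, so
\[
\lambda(t(x))\ge\omega+\rho>\tfrac12(\theta+2\rho)\ge\min\{2\rho,\theta\}.
\]
Therefore the left side of \eqref{e.far} equals $\min\{2\rho,\theta\}$, which is at most $\theta$.
\end{proof}

\begin{prop}\label{p.depth}
$\depth(\gamma)=2\lambda(2)-2\omega(Q)$.
\end{prop}

\begin{proof}
By Lemma~\ref{l.miss} and \eqref{e.rep}, $\{1-T\}\cdot\gamma\ne0$ in $k_{q+1}(L)$. So $\depth(\gamma)\le d$ by Lemma~\ref{l.kill}. Lemma~\ref{l.slot} gives the opposite inequality.
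\end{proof}

For $q=2,3$, i.e., for quaternion and octonion algebras, this formula is \cite[Cor.~19.3(ii)]{GP}.

\section{Proof of Theorem \ref{t.main}}\label{s.proof}

By Proposition~\ref{p.depth}, $\gamma$ has depth $d$. Lemma~\ref{l.omega} gives
\[
\texp(Q)=\lceil\lambda(2)-d/2\rceil=\lambda(2)-\lfloor d/2\rfloor,
\]
which is (iii). Since $d\le2\lambda(2)$, this number vanishes exactly when $d=2\lambda(2)$, so the same lemma gives (ii). It remains to prove (i).

Suppose $e_{Q/F}=1$. By Lemma~\ref{l.slot}, $d$ is even, and $Q\cong\pform{a_1,\dots,a_q}$ with $a_1\in1+\mfp^d$ in case $d>0$. Each $-a_i$ is represented by $Q$, so it has even value. After multiplying the nonunits among the $a_i$ by squares, we may assume that all $a_i$ are units. Then $e_\gamma=1$ by (K1).

Suppose $e_{Q/F}=2$. Then $Q$ represents a prime element $\pi$, so $\{\pi\}\cdot\gamma=0$ by \eqref{e.rep}. Use the Kato isomorphisms for this $\pi$. If $e_\gamma$ were $1$, then $d$ would be even and $\gamma$ would have initial form $(\xi,0)$ with $\xi\ne0$. By (K2), the class of $\{\pi\}\cdot\gamma$ in $\gr^dk_{q+1}(F)$ would be $(0,\xi)\neq0$, a contradiction. Hence $e_\gamma=2$. \qed

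\section{The Local Norm Theorem as an equality}\label{s.lnt}

Working with $\omega$ rather than the trace exponent also shortens the study of the forms $\pform{\mu}\otimes P$. Their trace exponents are computed in \cite[\S9]{GP} under the hypothesis $e_{P/F}=1$. By Lemma~\ref{l.omega}, the following formula determines them without that hypothesis.

\begin{prop}\label{p.enlarge}
Let $P\colon W\to F$ be an anisotropic Pfister form, and suppose that $P$ does not represent $\mu\in F^\times$. Then $Q:=\pform{\mu}\otimes P$ is anisotropic, the number $n:=\sup_{w\in W}\lambda(1-\mu P(w))$ is finite, and
\[
\omega(Q)=\omega(P)-n/2.
\]
\end{prop}

\begin{proof}
For $z=(x,y)\in W\oplus W$ we have $Q(z)=P(x)-\mu P(y)$, so $Q$ is anisotropic by (P1). Take $1_Q=(1_P,0)$. Then $t(z)=\partial P(1_P,x)$, so only vectors with $x\ne0$ contribute to $\omega(Q)$. For fixed $x\ne0$,
\[
Q(z)=P(x)\big(1-\mu P(y)/P(x)\big),
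\]
and $P(y)/P(x)$ runs through $P(W)$ by (P1). Hence $\sup_y\lambda_Q(z)=\lambda_P(x)+n/2$. Inserting this in the definition of $\omega(Q)$ gives the formula, and $n$ is finite because $\omega(Q)\ge0$.
\end{proof}

The \emph{norm exponent} $\nexp_P(\mu)$ of a unit $\mu$ is the supremum of $\lambda(\mu-c)$ over the units $c$ represented by $P$.

\begin{cor}
Let $P$ be an anisotropic $q$-Pfister form, $q\ge1$, with symbol $\beta$. If $\mu\in\mfo^\times$ is not represented by $P$, then
\[
\nexp_P(\mu)\le2\omega(P)\qquad\text{and}\qquad
\depth(\{\mu\}\cdot\beta)=\depth(\beta)+\nexp_P(\mu).
\]
\end{cor}

\begin{proof}
If $P(w)$ is a unit, then $\lambda(1-\mu P(w))=\lambda(\mu-P(w)^{-1})\ge0$. Otherwise $\lambda(1-\mu P(w))\le0$. So $n=\nexp_P(\mu)$ by (P1). Now apply Proposition~\ref{p.enlarge}, together with $\omega(Q)\ge0$ for the first claim and Proposition~\ref{p.depth} for the second.
\end{proof}

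The first claim is the bound in \cite[Th.~8.10]{GP}. Its proof uses only roundness and \eqref{e.hensel}, so it applies equally to the nonsingular round anisotropic forms over $2$-Henselian fields of any characteristic considered there. The second claim shows that, for $p=2$, the inequality in \cite[Th.~15.2]{GP} is an equality.

\end{document}
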